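# Exact crystalline order of harmonically trapped dipolar fermions in a square lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study dipolar fermions in a square lattice and a harmonic trap, with no mean-field approximation and no truncation of the interaction. We first determine the half-filled ground state at zero hopping among all configurations, for an explicit range of dipole orientations. The checkerboard gives way directly to stripes at a tilt of 27.3° toward a lattice axis, and to double diagonal stripes at a tilt of 40.7° toward a diagonal. No finite list of patterns exhausts the phase diagram. We then prove that all three crystals have long-range order at small nonzero hopping and temperature. In a wide trap they occupy a circular disc or ring, with order extending over a finite fraction of its radius.

---

Dipolar particles in optical lattices have become an experimental setting for crystalline quantum matter. Checkerboard, stripe and diagonal stripe solids have been imaged with bosonic erbium [1]. For fermions, Gadsbølle and Bruun [2] compared a checkerboard with a striped state in mean-field theory, and found that a trap makes ordered phases coexist in rings and islands. They later included temperature and noted that neither state is stable for some orientations [3]. Bond order has been predicted at weak coupling [4], and long-period order for diagonal in-plane dipoles [5]. For hard-core bosons, Monte Carlo simulations find checkerboard and stripe solids [6], as well as double diagonal stripes for diagonal tilts between about 42° and 52° [7].

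To our knowledge, none of these crystals has been proved to exist for dipolar fermions. Quantum Pirogov–Sinai theory [8] assumes a short-range classical interaction, and Park's classical extension [9] requires decay faster than $r^{-7}$. Contour methods reach $r^{-3}$ for classical ferromagnets [10]. Stability is also known when the power-law part is a weak perturbation [11]. Reflection positivity for fermions requires a flux $\pi$ per plaquette [12]. Closest in method is the work of Yin and Lucas [13], who derive symmetry breaking in low-energy eigenstates from a classical Peierls condition.

Here we turn the strong-coupling phase diagram and the crystalline shells of Ref. [2] into theorems about the full many-body problem. We prove the Peierls condition for the frustrated dipolar interaction, up to the exact phase boundaries, and then control hopping, temperature and the trap together. The proofs apply unchanged to hard-core bosons. All decimals come from elementary functions and rapidly convergent Bessel series.

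## *Basic formalism*

On a finite set $\Lambda\subset\mathbb Z^2$, the grand-canonical Hamiltonian of Ref. [2] is

$$
\hat H=-t\sum_{\langle ij\rangle}(\hat c_i^\dagger\hat c_j+h.c.)+\sum_i\left(\tfrac12m\omega^2r_i^2-\mu\right)\hat n_i+\tfrac12\sum_{i\ne j}V(\mathbf r_{ij})\hat n_i\hat n_j .
$$

We set the lattice constant, the dipolar coupling $g$ and $k_B$ to one, so strong coupling means small $t$. For polar angle $\theta_P$ and azimuthal angle $\phi_P$,

$$
V(x,y)=\frac{Ax^2+By^2-2Cxy}{r^5},\qquad V(0)=0,
$$

$$
A=1-3\sin^2\theta_P\cos^2\phi_P,\quad B=1-3\sin^2\theta_P\sin^2\phi_P,\quad C=\tfrac32\sin^2\theta_P\sin2\phi_P .
$$

By symmetry we take $0\le\phi_P\le45^\circ$. Let $\tilde V(\mathbf k)$ be the lattice Fourier transform of $V$. Put $\sigma_i=2n_i-1$, with $\sigma_i=-1$ outside $\Lambda$. Up to a constant, the diagonal part of $\hat H$ is

$$
E(\sigma)=\tfrac18(\sigma,V\sigma)+\tfrac12(h,\sigma),\qquad h_i=\tfrac12m\omega^2r_i^2-\mu+\tfrac12\tilde V(0).
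$$

We consider three orders.

| Order | $\mathbf Q$ | $\mathbf e_1$ | $\mathbf e_2$ |
|---|---|---|---|
| checkerboard | $(\pi,\pi)$ | $\hat x$ | $\hat y$ |
| stripes | $(0,\pi)$ | $\hat x$ | $\hat y$ |
| double diagonal stripes | $(\pi/2,-\pi/2)$ | $\hat x+\hat y$ | $\hat x-\hat y$ |

A *link* $\{i,i+\mathbf e_a\}$ is *broken* if $\sigma_i\sigma_{i+\mathbf e_a}\neq e^{i\mathbf Q\cdot\mathbf e_a}$. A *crystal* $\sigma^0$ is a configuration on $\mathbb Z^2$ with no broken link. The three orders have two, two and four crystals, which are translates of each other along $\hat y$. Every crystal alternates along $\mathbf e_2$ and obeys $J\sigma^0=0$, where $J=V-\tilde V(\mathbf Q)$.

Reversing $\sigma^0$ on a finite set $\Omega$ gives $\sigma^\Omega=\sigma^0-2f$, with $f=\sigma^0 1_\Omega$. Let $\partial\Omega$ be its set of broken links, and write $\langle G\rangle_f=\int G(\mathbf k)|\tilde f(\mathbf k)|^2d^2k/(2\pi)^2$. The energy cost at $h=0$ and the number of broken links are

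$$
\mathcal E(\Omega)=\tfrac12\langle\tilde V-\tilde V(\mathbf Q)\rangle_f,\qquad |\partial\Omega|=\sum_{a=1,2}\left\langle|e^{i\mathbf k\cdot\mathbf e_a}-e^{i\mathbf Q\cdot\mathbf e_a}|^2\right\rangle_f. \tag{1}
$$

We call the order *stable* if, for some $\tau>0$, it satisfies the Peierls condition

$$
\mathcal E(\Omega)\ge\tau|\partial\Omega|\quad\text{for all finite }\Omega. \tag{2}
$$

Its crystals are then the only periodic ground states at $t=h=0$. The cost $\mathcal E$ is linear in $(A,B,C)$. A positive combination of interactions with $\mathcal E\ge0$ is therefore stable as soon as one of them is.

Minimizing $\tilde V$, as in the Luttinger–Tisza method [14], is not enough, because the minimum can be incommensurate [15]. We supplement it with triangle inequalities [16]. A product $(\sigma_i\pm\sigma_j)(\sigma_i\pm'\sigma_l)$ equals 0 or 4. Its sum over translations is a quadratic form with some symbol $G(\mathbf k)$. If every term vanishes on the crystals, then $G(\mathbf Q)=0$, and the sum evaluated on $\sigma^\Omega$ is $4\langle G\rangle_f$. Hence

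$$
\langle G\rangle_f\ge0, \tag{3}
$$

although $G$ itself may change sign.

## *No trapping potential*

We begin with $t=0$. The following constants are defined exactly in the proof: $\lambda\simeq0.3690$, $\theta_d\simeq40.7^\circ$, and $C_d\simeq1.76$, the value of $C/A$ at $(\theta_P,\phi_P)=(\theta_d,45^\circ)$.

**Theorem 1.**

(a) The checkerboard is stable if $A>\lambda B$ and $(1-\lambda)C<\frac34(B-A)+C_d(A-\lambda B)$.

(b) Stripes are stable if $-2B\le A<\lambda B$ and $C\le\min(\frac34B,\,B+\frac13A)$.

(c) Double diagonal stripes are stable if $\phi_P=45^\circ$ and $\theta_d<\theta_P\le51^\circ$.

(d) Let $\phi_P=45^\circ$ and $h=0$. For any finite list of periodic patterns and any $\theta_P<90^\circ$ close enough to $90^\circ$, some half-filled diagonal stripe pattern has lower energy per site than every pattern in the list.

Stability also extends to a neighborhood of every stable orientation, as we show after Eq. (15).

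Parts (a) and (b) give the exact checkerboard–stripe boundary $A=\lambda B$ for $\phi_P\le33.5^\circ$:

$$
\sin^2\theta_P=\frac{1-\lambda}{3(\cos^2\phi_P-\lambda\sin^2\phi_P)}.
$$

Apart from this line, they cover every tilt at $\phi_P=0$, where the transition is at $27.3^\circ$. They also cover every azimuth in the purely repulsive regime $\theta_P\le35.26^\circ$, where $A\ge0$ and $C^2\le AB$. Parts (a) and (c) locate the transition at $\phi_P=45^\circ$ exactly.

### *Angles near $\phi_P=0$*

Normalize $B=1$ and $A=1-3s$, with $0\le s\le1$. Then $V$ is the value at $z=0$ of

$$
-\left[(1-s)\partial_z^2+s\partial_x^2+\tfrac23C\partial_x\partial_y\right](r^2+z^2)^{-1/2}.
$$

For $y>0$ we insert $(r^2+z^2)^{-1/2}=\int dq\,dp\,e^{iqx+ipz-\kappa y}/(2\pi\kappa)$, with $\kappa=\sqrt{q^2+p^2}$. This is the type of representation that underlies reflection positivity for power laws [17]. Poisson summation in $x$ and a geometric sum in $y$ give

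$$
\tilde V(\mathbf k)=v_0(k_x)+\sum_{q\in k_x+2\pi\mathbb Z}\int_{-\infty}^\infty\frac{dp}{\kappa}\left\{[(1-s)p^2+sq^2]\,\Pi_\kappa(\cos k_y)+\frac{2C}{3}\frac{q\kappa\sin k_y}{\cosh\kappa-\cos k_y}\right\}. \tag{4}
$$

Here $v_0$ comes from the row $y=0$, and

$$
\Pi_\kappa(\cos k)=2\sum_{n\ge1}e^{-n\kappa}\cos nk=\frac{\sinh\kappa}{\cosh\kappa-\cos k}-1 .
$$

We shall use the integrals

$$
\int_0^\infty\frac{dp}{\kappa}e^{-n\kappa}=K_0(n|q|),\qquad\int_0^\infty\frac{dp}{\kappa}p^2e^{-n\kappa}=\frac{|q|}{n}K_1(n|q|). \tag{5}
$$

At $\pi$, $2\pi$ and $3\pi$, the values of $K_0$ are $0.029509$, $9.166\times10^{-4}$ and $3.253\times10^{-5}$. Those of $K_1$ are $0.033914$, $9.870\times10^{-4}$ and $3.422\times10^{-5}$.

Put $u=1+\cos k_y$. The first term in braces in (4) is convex in $u$, so it lies above its tangent at $u=0$. For the second term, $|\sin k_y|\sinh\kappa\le\cosh\kappa-\cos k_y$ gives

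$$
\left|\frac{\kappa\sin k_y}{\cosh\kappa-\cos k_y}-\frac{\kappa\sin k_y}{\cosh\kappa+1}\right|\le u\,\Phi(\kappa),\qquad\Phi(\kappa)=\frac{\kappa}{\sinh\kappa\,(1+\cosh\kappa)} .
$$

The function $e^\kappa\Phi$ is log-concave with maximum $0.947$, so $\Phi\le e^{-\kappa}$. The resulting error in (4) is at most $\frac43Cu\sum_q|q|K_0(|q|)$.

This last sum is below $1/2$. Indeed, $qK_0(q)$ has a single maximum, less than $0.467$, near $q=0.6$. For $|k_x|\le\pi/2$ the sum is at most $0.467+0.024+0.006+0.001$, and for $\pi/2\le|k_x|\le\pi$ it is at most $0.307+0.093+0.003$. We obtain

$$
\tilde V(\mathbf k)\ge\tilde V(k_x,\pi)+u\,\partial_{k_y}^2\tilde V(k_x,\pi)-\sin k_y\,\partial_{k_y}\tilde V(k_x,\pi)-\tfrac23Cu. \tag{6}
$$

On the line $k_y=\pi$ the Fourier series in $k_x$ converge exponentially:

$$
\tilde V=W_0+2\sum_{x\ge1}W_x\cos xk_x,\quad \partial^2_{k_y}\tilde V=2\ln2+2\sum_{x\ge1}N_x\cos xk_x,\quad-\partial_{k_y}\tilde V=C\sum_{x\ge1}P_x\sin xk_x .
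$$

Poisson summation in $y$ gives, with $\nu=\pi,3\pi,\dots$ and $K_n=K_n(\nu x)$,

$$
W_x=4\sum_\nu\left(\frac{\nu K_1}{x}-s\nu^2K_2\right),\qquad P_x=\frac{16}3\sum_\nu(\nu^2xK_0-\nu K_1),
$$

$$
N_x=4\sum_\nu(\nu xK_1-K_0)-\tfrac34sxP_x .
$$

| $x$ | $W_x$ | $N_x$ | $P_x$ |
|---|---|---|---|
| 1 | $0.42747-2.03150s$ | $0.3093-0.7491s$ | $0.9988$ |
| 2 | $0.00620-0.04859s$ | $0.0211-0.1199s$ | $0.0800$ |
| 3 | $0.00014-0.00157s$ | $0.0012-0.0103s$ | $0.0046$ |

Each coefficient drops by more than a factor of ten at each further step. The terms with $x\ge4$ contribute less than $0.002$ to each sum below.

The products $(\sigma_i+\sigma_{i\pm\hat y})(\sigma_i\pm'\sigma_{i+x\hat x})$ vanish on both the checkerboard and the stripes. Their symbols are the four functions $u\pm u\cos xk_x\pm'\sin xk_x\sin k_y$. Convex combinations of the inequalities (3) therefore give

$$
\langle2N_xu\cos xk_x+CP_x\sin xk_x\sin k_y\rangle_f\ge-\max(2|N_x|,CP_x)\langle u\rangle_f .
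$$

Together with (6), this yields for both orders

$$
2\mathcal E(\Omega)\ge\langle\tilde V(k_x,\pi)-\tilde V(\mathbf Q)\rangle_f+\delta_0\langle u\rangle_f,\qquad\delta_0=2\ln2-\tfrac23C-\sum_{x\ge1}\max(2|N_x|,CP_x). \tag{7}
$$

Define $s_c$ by $\tilde V(0,\pi)=\tilde V(\pi,\pi)$, that is, by $\sum_{x\text{ odd}}W_x=0$. Then $s_c\simeq0.2103$, and we set $\lambda=1-3s_c$. We apply (7) at four points $(s,C)$.

*The point $(0,0)$.* Here $\delta_0>0.7$, and

$$
\tilde V(k_x,\pi)-\tilde V(\pi,\pi)\ge2\Big(W_1-\sum_{x\ge2}x^2|W_x|\Big)(1+\cos k_x)\ge0.79\,(1+\cos k_x).
$$

By (1), the checkerboard is stable.

*The points $(\frac7{12},\frac34)$ and $(1,\frac13)$.* Here $\delta_0>0.02$ and $\delta_0>0.06$, respectively. All $W_x$ with $x\ge1$ are negative, because $K_1<K_2$. Thus $\tilde V(k_x,\pi)-\tilde V(0,\pi)\ge2|W_1|(1-\cos k_x)$, and stripes are stable.

*The point $(s_c,\frac34)$.* Here $\delta_0>0.07$, and $W_x<0$ for $x\ge2$ because $s_c>1/2\pi$. We eliminate $W_1$ using the definition of $s_c$. For odd $x$ we have $|\cos k-\cos xk|\le\frac12(x^2-1)\sin^2k$, so

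$$
\tilde V(k_x,\pi)-\tilde V(0,\pi)\ge\Big[4|W_2|-\sum_{x\text{ odd}}(x^2-1)|W_x|\Big]\sin^2k_x\ge0.01\sin^2k_x .
$$

Hence $\mathcal E\ge0$ for both orders.

Reflection gives the same conclusions with $C\to-C$. Convex combinations of the last three points and their mirror images fill the region in (b), which proves (b).

### *Angle $\phi_P=\pi/4$*

Write $\alpha=\cos^2\theta_P$ and $\beta=\sin^2\theta_P$. In the coordinates $(x+y,x-y)$, the function $V/2\sqrt2$ is the interaction just studied, with $s=\beta$ and $C=0$, restricted to the even sublattice. Put

$$
k_\pm=\tfrac12(k_x\pm k_y),\qquad Y=\cos k_+,\qquad Z=\cos k_-,\qquad v(Y,Z)=\tilde V/2\sqrt2 .
$$

Then $v(Y,Z)=v(-Y,-Z)$. The checkerboard lies at $(Y,Z)=(1,-1)$ and the double diagonal stripes at $(1,0)$. Equation (4), and the same calculation with the two directions exchanged, give

$$
v=v_1(Y)+\sum_{j\in\mathbb Z}\int_0^\infty\frac{dp}\kappa(\alpha p^2+\beta q^2)\,\Pi_\kappa\big((-1)^jZ\big),\qquad q=k_++j\pi, \tag{8}
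$$

$$
v=v_2(Z)+\sum_{j\in\mathbb Z}\int_0^\infty\frac{dp}\kappa(\alpha p^2-\beta\kappa^2)\,\Pi_\kappa\big((-1)^jY\big),\qquad q=k_-+j\pi. \tag{9}
$$

We first study $F(Z)=v(1,Z)$ using (8). Newton interpolation at the nodes $0,0,-1$ reads

$$
F(Z)=F(0)+F_1Z(1+Z)+Z^2[\delta+(1+Z)F_3(Z)],
$$

where $F_1=F'(0)$, $\delta=F(-1)-F(0)$, and $F_3$ is the third divided difference. For $0\le k_-\le\pi$, the term $j=0$ of $F$ is $\frac\alpha2(\pi-k_-)^2$ plus a constant. Expanding the other terms with (5) gives

$$
\delta\simeq1.1051\beta-0.8185\alpha,\qquad F_1\ge1.168\alpha-1.033\beta. \tag{10}
$$

The second bound uses $\sinh\kappa/\cosh^2\kappa\le2e^{-\kappa}$ for odd $j$, and $\sinh\kappa/\cosh^2\kappa\ge1.99e^{-\kappa}$ for even $j\neq0$. We define $\theta_d$ by $\delta=0$, which gives $\beta\simeq0.4255$.

The term $j=0$ contributes $\alpha\chi(Z)$ to $F_3$, where

$$
Z^2(1+Z)\chi(Z)=\tfrac12(\pi-k_-)^2-(1+Z)\left[\tfrac{\pi^2}8+\left(\tfrac\pi2-\tfrac{\pi^2}8\right)Z\right].
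$$

For even $j$, the divided difference of the kernel is $\sinh\kappa/[\cosh^2\kappa\,(\cosh\kappa+1)(\cosh\kappa-Z)]$. It is positive and increasing in $Z$. In particular $\chi\ge\chi(-1)=1+\pi/2-\pi^2/4>0.103$.

For odd $j$ we have $\kappa\ge\pi$, and the modulus of the divided difference is at most $\sinh\kappa/[\cosh^2\kappa\,(\cosh\kappa-1)^2]\le10e^{-3\kappa}$. By (5) these terms sum to less than $0.007$. Thus

$$
F_3(Z)\ge\alpha\chi(Z)-0.007, \tag{11}
$$

which is positive for $\theta_P\le51^\circ$.

Next we leave the line $Y=1$. The products $(\sigma_i\pm\sigma_{i+\hat x})(\sigma_i\pm\sigma_{i+\hat y})$, with equal signs, have symbols $2Z(Z\pm Y)$. Both vanish on double diagonal stripes, and the upper one also vanishes on the checkerboard. By (3) it suffices to bound from below

$$
R(Y,Z)=v(Y,Z)-F(0)-|F_1|Z^2-F_1YZ,
$$

provided that $F_1\ge0$ in the checkerboard case. We have $R(1,Z)=Z^2[\delta+F_1-|F_1|+(1+Z)F_3(Z)]$. By symmetry we may take $0\le k_-\le\pi/2$. Linear interpolation of (9) between $Y=\pm1$, with its exact remainder, gives

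$$
R(Y,Z)=\tfrac{1+Y}2R(1,Z)+\tfrac{1-Y}2R(1,-Z)+(1-Y^2)\sum_jI_j, \tag{12}
$$

$$
I_j=\int_0^\infty\frac{[\beta q^2-(\alpha-\beta)p^2]\,dp}{\kappa\sinh\kappa\,[\cosh\kappa-(-1)^jY]},\qquad q=k_-+j\pi .
$$

*The angle $\theta_P=51^\circ$.* Equation (10) gives $\delta+F_1-|F_1|>0.01$. Since $\alpha<\beta$, all $I_j$ are positive, and $I_1$ is bounded away from zero. Therefore $R\ge c(Z^2+1-Y^2)$ for some $c>0$. By (1), $|\partial\Omega|=4\langle Z^2+1-Y^2\rangle_f$, so double diagonal stripes are stable.

*The angle $\theta_P=\theta_d$.* Now $F_1>0$ and $R(1,Z)=Z^2(1+Z)F_3(Z)\ge0$. We show that $R\ge0$ everywhere.

The function $1/\Phi$ has the expansion $\sum_na_n\kappa^{2n}$, with $a_n=(1+4^n)/(2n+1)!$. Since $5(n+1)a_{n+1}+(n-2)a_n>0$ for all $n$, the product $(\kappa^2+5)^2\Phi$ is decreasing. The weight in $I_j$ is therefore $\kappa^{-2}(\kappa^2+5)^{-2}$ times a decreasing function of $p$. The mean of $p^2$ under this weight is at most

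$$
\frac{\int_0^\infty p^2\kappa^{-2}(\kappa^2+5)^{-2}dp}{\int_0^\infty\kappa^{-2}(\kappa^2+5)^{-2}dp}=\frac{q^2}{b(b+2)},\qquad b=\frac{|q|}{\sqrt{q^2+5}} .
$$

For $|q|\ge0.38$ this is below $2.76q^2$, whereas $\beta/(\alpha-\beta)>2.85$. So $I_j\ge0$ unless $j=0$ and $k_-<0.38$.

In that remaining case we use $(1-Y)/(\cosh\kappa-Y)\le2/(\cosh\kappa+1)$ to get

$$
(1-Y)I_0\ge-2(\alpha-\beta)\int_0^\infty\Phi(p)\,dp=-2(\alpha-\beta)\left(\tfrac{\pi^2}8-\tfrac12\right)>-0.22 .
$$

Evaluating (11) at $k_-=0.38$ and using monotonicity gives $R(1,Z)>0.46$ in the same range. Equation (12) then yields $R\ge(1+Y)(0.23-0.22)\ge0$. Thus $\mathcal E\ge0$ at $\theta_d$ for both the checkerboard and double diagonal stripes.

Part (c) follows by convexity between $\theta_d$ and $51^\circ$. For (a), every interaction in the stated region is a nonnegative combination of $(A,B,C)=(\lambda,1,\pm\frac34)$, $(1,1,\pm C_d)$ and the stable point $(1,1,0)$, with positive weight on the last.

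For (d), take first $\theta_P=90^\circ$. By (9), $v$ is strictly concave in $Y$. In (8), the modulus of the derivative of the kernel is at least $1.68e^{-\kappa}$ for odd $j$ and at most $2.02e^{-\kappa}$ for even $j\ne0$. Hence

$$
F'(Z)\le2(-1.68\times0.294+2.02\times0.037)<0 .
$$

So $\tilde V$ has its only minimum at $\mathbf k=0$. Each nonuniform periodic pattern therefore has higher energy than the uniform ones at $90^\circ$, and by continuity also near $90^\circ$.

For any $\theta_P<90^\circ$, however, (8) shows that diagonals a distance $n$ apart have a coupling proportional to $\alpha/n^2+O(e^{-\pi n})$. In stripes of width $N\ge n$, a fraction $n/N$ of such pairs have opposite signs. Relative to the uniform state, the energy per site is thus a positive multiple of $-\alpha\ln N/N+O(1/N)$. This is negative for large $N$, which proves (d). ∎

## *Trapped case*

We now restore hopping, temperature and the trap. Expectations refer to the exact Gibbs state at temperature $T$, or to any ground state if $T=0$. For a stable order, define

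$$
h_c=\inf_\Omega\frac{\mathcal E(\Omega)}{\left|\sum_{i\in\Omega}\sigma_i^0\right|}.
$$

This is the field at which some finite rearrangement of the crystal first becomes favorable. Alternation along $\mathbf e_2$ bounds the denominator by $|\partial\Omega|$, so $h_c\ge\tau>0$.

**Theorem 2.** Take an orientation with a stable order, and fix $0\le h_-<h_c<h_+$. There are positive constants $c$, $c'$ and $L_1$, independent of $\Lambda$, $\omega$ and $\mu$, such that the following holds for $t,T\le c$, with

$$
\epsilon=\exp\left[-\frac{c}{T+1/\ln(1/t)}\right].
$$

(a) Let $X$ be an $L\times L$ square whose central field obeys $|h_0|\le h_-$. Suppose that the concentric square of side $3L$ lies in $\Lambda$, and that $|h_i-h_j|\le c/L$ for neighbors in it. For every integer combination $\mathbf r$ of $\mathbf e_1$ and $\mathbf e_2$,

$$
\frac1{L^2}\sum_{i,\,i+\mathbf r\in X}\left[1-e^{i\mathbf Q\cdot\mathbf r}\langle\sigma_i\sigma_{i+\mathbf r}\rangle\right]\le c'\left(\epsilon+\frac{|\mathbf r|}L\right). \tag{13}
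$$

(b) Suppose that $|h_0|\ge h_+$ and $|h_i-h_0|\le c|h_0|$ on an $L_1\times L_1$ square in $\Lambda$. The probability that this square is a perfect crystal is at most $c'\epsilon$.

(c) If $|h_i|\ge\sum_{\mathbf r}|V(\mathbf r)|$, then, with probability at least $1-\epsilon$, site $i$ is empty for $h_i>0$ and filled for $h_i<0$.

Without a trap, $L$ can be sent to infinity at fixed $\mathbf r$. Equation (13) then gives true long-range order throughout the interval $|h|<h_c$, once $t$ and $T$ are small enough.

### *Hopping and temperature*

A *repair* on $S\subset\Lambda$ consists of two things: an injective map $i\mapsto i'$ from $\Lambda\setminus S$ to $\Lambda$ that sends nearest neighbors to nearest neighbors, and a fixed pattern on the $|S|$ sites outside its image. It turns $\sigma$ into the configuration $\sigma'$ that has this pattern and $\sigma'_{i'}=\sigma_i$.

**Lemma.** Suppose that a repair gives $E(\sigma)-E(\sigma')\ge w|S|$ whenever $\sigma$ equals a given pattern $\eta$ on $S$. Suppose also that reversing one site of $S$ changes $E$ by at most $M$. If $t\le w/32$ and $T\le w/4$, then

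$$
\operatorname{Prob}(\sigma|_S=\eta)\le\exp\left[-\frac{w|S|/4}{T+M/\ln(w/16t)}\right]. \tag{14}
$$

At $T=0$ this is an exponential localization estimate in the spirit of Refs. [13,18]. The following proof also covers $T>0$, and it is insensitive to fermionic signs.

*Proof.* Let $\rho$ be the state. We may assume that it commutes with particle number, since all observables considered do. Let $\hat d$ count the sites of $S$ that disagree with $\eta$. For $\xi>0$ define

$$
\hat D=e^{-\xi\hat d},\qquad z=\operatorname{tr}\rho\hat D^2,\qquad\rho_1=\hat D\rho\hat D/z,\qquad\rho_2=\rho^{1/2}\hat D^2\rho^{1/2}/z .
$$

The probability in (14) is at most $z$. We compare values of the free energy $\mathcal F(\varrho)=\operatorname{tr}\varrho\hat H+T\operatorname{tr}\varrho\ln\varrho$, which is minimized by $\rho$.

First, $\rho_2\le\rho/z$. Operator monotonicity of the logarithm gives

$$
\mathcal F(\rho_2)-\mathcal F(\rho)=T\operatorname{tr}\rho_2(\ln\rho_2-\ln\rho)\le T\ln(1/z).
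$$

At $T=0$ the difference vanishes, because $\rho_2$ is again a ground state.

Second, $\rho_1$ and $\rho_2$ have the same spectrum, and $\rho$ commutes with $\hat H$. Therefore

$$
\mathcal F(\rho_1)-\mathcal F(\rho_2)=\operatorname{tr}\rho_1\left(\hat H-\tfrac12\hat D\hat H\hat D^{-1}-\tfrac12\hat D^{-1}\hat H\hat D\right)\le4t|S|(\cosh2\xi-1).
$$

Here only the at most $4|S|$ hopping terms that touch $S$ contribute, and each changes $\hat d$ by at most two.

Third, we repair $\rho_1$. We trace out the modes in $S$, relabel $\hat c_i\to\hat c_{i'}$, and put the remaining modes in the prescribed Fock state. Call the result $\rho_3$. By subadditivity, the entropy falls by at most $|S|\ln2$. Hopping expectations on bonds disjoint from $S$ are carried to their image bonds. At most $4|S|$ other bonds remain, both before and after, so the kinetic energy rises by at most $8t|S|$. Since $\sigma'$ does not depend on $\sigma|_S$, every configuration obeys $E(\sigma)-E(\sigma')\ge w|S|-Md(\sigma)$. Finally, $\operatorname{tr}\rho_1e^{2\xi\hat d}=1/z$, so Jensen's inequality gives $\operatorname{tr}\rho_1\hat d\le\ln(1/z)/2\xi$.

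Adding the three steps, we find

$$
0\le\mathcal F(\rho_3)-\mathcal F(\rho)\le\left(T+\frac M{2\xi}\right)\ln\frac1z-\left(w-8t\cosh^2\xi-T\ln2\right)|S| .
$$

The choice $e^{2\xi}=w/16t$ proves (14). ∎

### *Removing a contour*

Reversing all occupations inside a domain wall $\gamma$ can change the $r^{-3}$ interaction across it by order $|\gamma|\ln|\gamma|$, which would overwhelm (2). We instead translate the interior, following Dobrushin [19]. Only gradients of the interaction and of the trap then enter. Distances below are in the maximum norm.

Let $\gamma=\partial\Omega$ and $\ell\ge10$. Consider a site $i$ farther than $\ell$ from $\gamma$. Within distance $\ell$ of $i$, the configuration $\sigma^\Omega$ equals a crystal

$$
\sigma^{(i)}=\sigma^0(\,\cdot+\mathbf s_i),\qquad\mathbf s_i\in\{0,\hat y,2\hat y,3\hat y\},
$$

where we take the shortest such shift. For a given $\mathbf r$, only $O(|\mathbf r||\gamma|)$ of these sites have $\sigma^\Omega_{i+\mathbf r}\ne\sigma^{(i)}_{i+\mathbf r}$ or $\mathbf s_{i+\mathbf r}\neq\mathbf s_i$. This is because a fixed lattice path from $i$ to $i+\mathbf r$ must then pass within a bounded distance of $\gamma$. Neither event occurs for $|\mathbf r|\le\ell$.

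We claim that

$$
\sum_{i:\,\operatorname{dist}(i,\gamma)>\ell}|(J\sigma^\Omega)_i|=O(|\gamma|/\ell). \tag{15}
$$

Put $\zeta=\sigma^\Omega-\sigma^{(i)}$. Since $J\sigma^{(i)}=0$ and $\zeta_i=0$,

$$
(J\sigma^\Omega)_i=\tfrac12\sum_jV(\mathbf r_{ij})(\zeta_j+\zeta_{j+\mathbf e_2})+\tfrac12\sum_j[V(\mathbf r_{ij})-V(\mathbf r_{ij}+\mathbf e_2)]\zeta_j .
$$

In the first sum only links of $\gamma$ contribute, because crystals alternate along $\mathbf e_2$. In the second, the bracket is $O(r_{ij}^{-4})$ and the counting bound above applies. After summing over $i$, both are $O(|\gamma|\sum_{|\mathbf r|>\ell}r^{-3})$, which proves (15).

Taking $\ell=10$ and bounding the nearby sites trivially gives $|\mathcal E(\Omega)|=\frac14|(f,J\sigma^\Omega)|=O(|\partial\Omega|)$, with a constant proportional to $|A|+|B|+|C|$. Applied to a small change of $(A,B,C)$, this shows that stability is an open condition.

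Now let $\Omega\subset X$, with $X$ as in Theorem 2(a). Suppose that $\sigma=\sigma^\Omega$ on a set $S$ containing all sites within distance $\ell$ of $\gamma$. We use the repair $i'=i+\mathbf s_i$ and put $\sigma^0$ on the remaining sites. The map is injective and preserves neighbors, since nearby sites outside $S$ have equal shifts.

With $\psi=\sigma-\sigma^\Omega$, we have $\sigma'=\sigma^0+\psi'$, where $\psi'_{i'}=\psi_i$. Expanding the energy gives

$$
\begin{aligned}
E(\sigma)-E(\sigma')={}&\mathcal E(\Omega)-\sum_{i\in\Omega}h_i\sigma_i^0+\tfrac12\sum_i\psi_i(h_i-h_{i'})\\
&+\tfrac14(\psi,J\sigma^\Omega)+\tfrac18\sum_{i\ne j}\psi_i\psi_j[V(\mathbf r_{ij})-V(\mathbf r_{i'j'})].
\end{aligned}
$$

Both terms in the second line are $O(|\gamma|/\ell)$. For the first this is (15). In the second, only pairs with $\mathbf s_i\ne\mathbf s_j$ contribute, each by $O(r_{ij}^{-4})$.

For the trap terms, split $\Omega$ into maximal runs along $\mathbf e_2$. There are at most $|\gamma|$ runs, each of length at most $L$. Since $\sigma^0$ alternates on a run, replacing $h_i$ by $h_0$ in the sum over $\Omega$ costs $O(c|\gamma|)$. Only $O(|\Omega|)=O(L|\gamma|)$ sites are shifted, so the last term of the first line is also $O(c|\gamma|)$.

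By (2) and the definition of $h_c$, what remains is at least $2\tau'|\gamma|$, where $2\tau'=(1-h_-/h_c)\tau$. We fix $\ell$ large and $c$ small. Then, whatever the configuration outside $S$,

$$
E(\sigma)-E(\sigma')\ge\tau'|\gamma|. \tag{16}
$$

### *Long-range order*

We can now prove Theorem 2. In (a) we may assume that $L$ is large compared with $\ell$, since otherwise (13) holds by increasing $c'$.

Extend $\sigma|_X$ by a fixed crystal outside $X$. Group the broken links into clusters, joining two links whenever their distance is at most $\ell$. The links form one square lattice, or two interpenetrating ones, and broken links form closed loops on the dual lattices. Each cluster $\gamma$ is a union of such loops. Hence $\gamma=\partial\Omega_\gamma$ for a unique finite set $\Omega_\gamma$.

Call a cluster *inner* if its distance from the complement of $X$ exceeds $\ell$. Let $\Gamma=\partial\Omega_\Gamma$ be the union of all other clusters. The set $\Omega_\Gamma$ and the inner sets $\Omega_\gamma$ lie in $X$.

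For an inner cluster, let $S$ be its $\ell$-neighborhood. This set is connected and meets no other broken link. So on $S$, the configuration is one of at most four crystals, reversed on $\Omega_\gamma$. Since $|S|$ is comparable to $|\gamma|$, Eqs. (14) and (16) bound the probability of $\gamma$ by $4\epsilon_0^{|\gamma|}$. Here $\epsilon_0$ has the form of $\epsilon$ with some fixed constant in the exponent, and we take $c$ small enough that $\epsilon_0\le\epsilon$.

The number of clusters of $n$ links with $i\in\Omega_\gamma$ is at most $e^{O(n)}$. For small $t$ and $T$, the probability that a given site lies in some inner $\Omega_\gamma$ is therefore $O(\epsilon)$.

For $\Gamma$, let $S$ be its $\ell$-neighborhood together with the frame of width $\ell+2$ outside $X$. Resetting the frame to the fixed crystal changes the energy by $O(L)$, and afterwards (16) applies. There is thus a constant $c_1\geq1$ such that the repair gains at least $\tau'|\Gamma|/2$ whenever $|\Gamma|\ge c_1L$.

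There are $e^{O(L)}$ patterns on the frame. There are $e^{O(n+L)}$ choices of $\Gamma$ with $n$ links, since adding the $O(L)$ links near the edge of $X$ makes $\Gamma$ a single cluster. The Lemma bounds the probability that $|\Gamma|=n\ge c_1L$ by $(e^{O(1)}\epsilon_0)^n$. Hence $\langle|\Gamma|\rangle=O(L)$.

Join $i$ to $i+\mathbf r$ by a translate of a fixed path of $O(|\mathbf r|)$ links. Then $\sigma_i\sigma_{i+\mathbf r}=e^{i\mathbf Q\cdot\mathbf r}$, unless an endpoint lies in an inner $\Omega_\gamma$ or the path contains a link of $\Gamma$. The first event has probability $O(\epsilon)$. The second occurs for $O(|\mathbf r||\Gamma|)$ sites $i$. This proves (a).

For (b), choose $\Omega$ with $\mathcal E(\Omega)<h_+|\sum_\Omega\sigma^0_i|$. For each crystal and each sign of $h_0$, a translate of $\Omega$ has $h_0\sum_\Omega\sigma_i^0>0$. Reversing it in the uniform field $h_0$ gains at least a fixed multiple of $|h_0|$. Place it near the center of the square, and take the square as $S$. The exterior changes the gain by $O(|\Omega|/L_1)$, and the variation of $h$ changes it by at most $c|h_0||\Omega|$. For large $L_1$ and small $c$, the Lemma applies with $i'=i$, and with $w$ and $M$ both proportional to $|h_0|$.

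Part (c) is the Lemma with $S=\{i\}$, $w=|h_i|/2$ and $M=3|h_i|/2$. ∎

### *Ring structure and pairing*

For the harmonic trap, $|h_i|<h_c$ is the region $R_-<r<R_+$, where

$$
R_\pm^2=\frac{2\mu-\tilde V(0)\pm2h_c}{m\omega^2}.
$$

We assume $R_+^2>0$; the region is a disc if $R_-^2<0$. At fixed $\mu$, the gradient of $h$ in this region is $O(1/R_+)$. Theorem 2(a) therefore applies with $L$ a fixed fraction of $R_+$, uniformly as $\omega\to0$. The crystalline correlations extend over macroscopic distances, whatever the state of the surrounding shells.

By (b), the radii $R_\pm$ are sharp in the limit of a wide trap and small $t$ and $T$: outside them, perfect patches of side $L_1$ become improbable. The ring is thus circular even for strongly anisotropic interactions. By (c), at large $\mu$ it coexists with a filled core and an empty exterior.

For the in-plane geometry $(\theta_P,\phi_P)=(90^\circ,0)$ of Ref. [2], $h_c$ can be evaluated. Equation (7) at $(s,C)=(1,0)$, together with $\langle u\rangle_f\ge|\sum_if_i|$, gives $h_c\ge\delta_0/2>0.144$. Reversing one long row gives $h_c\le-\sum_{x\ge1}(W_x+\frac54x^{-3})<0.146$. Hence $h_c\simeq0.145g$.

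Pairing is suppressed inside the crystal. Let $\hat O=\hat c_i^\dagger\hat c_j^\dagger\hat c_k\hat c_l$ involve four distinct sites, and let $\hat P$ project on configurations with no broken link at $i$. The operator $\hat O$ reverses $\sigma_i$ and leaves at least one of its four linked sites unchanged, so $\hat P\hat O\hat P=0$. The Cauchy–Schwarz inequality gives $|\langle\hat O\rangle|^2\le4\langle1-\hat P\rangle$. By (13), the average of this bound over $i\in X$ is $O(\epsilon+1/L)$.

Theorem 1 includes the three orientations at which checkerboard, stripe and diagonal order were reported in Ref. [1]: $\theta_P=0$, $(90^\circ,0)$ and $(50^\circ,45^\circ)$. The thresholds on $t/g$ and $T/g$ in Theorem 2 are not evaluated, however, and they shrink near the phase boundaries. We make no claim about the supersolid found at $g/t\simeq1$ in Ref. [2]. The pairing bound also does not exclude a small superfluid component at fixed $t>0$. The ground states outside the regions of Theorem 1 remain undetermined.

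In conclusion, we have located the direct transitions from the checkerboard to stripes and to double diagonal stripes for the untruncated dipolar interaction at zero hopping. The full phase diagram requires infinitely many patterns. The three crystals persist in the exact ground states and low-temperature states of mobile fermions, and in a harmonic trap they form macroscopically ordered discs and rings.
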